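\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gp}{\Gamma_+}
\newcommand{\Gm}{\Gamma_-}
\newcommand{\Ge}{\Gamma^{\mathrm{ell}}}
\newcommand{\Ht}{\tilde{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\bl}{{\bm{\lambda}}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}

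\begin{document}

\title{Genus one hook sums with arbitrary insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlsson and Rodriguez Villegas evaluated the genus one $(q,t)$-hook sum, both as it stands and with one Macdonald eigenvalue inserted. We evaluate it with arbitrary symmetric functions of this eigenvalue and of its conjugate inserted. Each answer is a finite sum of theta quotients times explicit basic hypergeometric series. The formula comes from an elliptic lift of the vertex operator theorem of Carlsson, Nekrasov and Okounkov, and it extends to every rank.
\end{abstract}

\section{Introduction}

Let $q,t,u,T$ be independent variables, and put
\[
M=(1-q)(1-t),\qquad b=uqt,\qquad \sigma=(qt)^{-1}.
\]
To a partition $\la$, with arm and leg lengths $a(s)$ and $l(s)$, attach
\[
\cH_\la=\prod_{s\in\la}
\frac{(1-uq^{a(s)+1}t^{-l(s)})(1-uq^{-a(s)}t^{l(s)+1})}
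{u\,(1-q^{a(s)+1}t^{-l(s)})(1-q^{-a(s)}t^{l(s)+1})},
\qquad
\psi_\la=1-M\sum_{(i,j)\in\la}q^{j-1}t^{i-1}.
\]
The first is the genus one hook function of~\cite{HRV} with an extra parameter. The second is the eigenvalue of the Macdonald operator on the modified Macdonald polynomial $\Ht_\la$. A bar will denote inversion of $q$ and $t$. For a function $f$ on partitions, write
\[
Z=\sum_\la T^{|\la|}\cH_\la,\qquad
\langle f\rangle=\frac1Z\sum_\la T^{|\la|}\cH_\la\,f(\la).
\]
The main theorem of Carlsson and Rodriguez Villegas~\cite{CRV} is the pair of identities
\begin{equation}
\label{crv}
Z=\Exp\left(\frac{(1-uq)(1-ut)}{uM}\,\frac{T}{1-T}\right),\qquad
\langle\psi\rangle=\frac{(T/u,\,bT;T)_\infty}{(qT,\,tT;T)_\infty},
\end{equation}
where $\Exp$ is the plethystic exponential. (In their notation $q=z^2$, $t=w^2$, and their $u$ is our $uzw$.) At $u=(qt)^{-1/2}$ these were conjectures of~\cite{HRV,HLV2}, arising from the character varieties of a torus with no puncture and with one puncture of type $(n-1,1)$.

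The identities \eqref{crv} are the first two cases of a general problem. By~\cite{GHT}, every coefficient of $\Ht_\la[1+X]$ has the form $f[\psi_\la]$ for a symmetric function $f$. The genus one series of Hausel, Letellier and Rodriguez-Villegas~\cite{HLV1}, for any number of punctures of any types, is therefore built from the averages $\langle f[\psi]\rangle$, and \eqref{crv} covers $\deg f\le1$. In this paper we compute $\langle f[\psi]\,g[\bar\psi]\rangle$ for all symmetric functions $f$ and $g$.

The first identity in \eqref{crv} was found independently by Rains and Warnaar~\cite{RW}, who also gave an elliptic version based on~\cite{Wa}. Less is known about insertions. Mellit~\cite{Me} proved the conjectured polynomiality of the logarithm of the series of~\cite{HLV1}, without evaluating it. At $u=1$, where $\cH_\la=1$, the averages deform the Bloch--Okounkov functions~\cite{BO}, and one- and two-point functions were computed by Cheng and Wang~\cite{CW}. Vertex operators express higher moments as multiple constant terms; see~\cite{Zh} for Euler characteristics of tautological bundles and~\cite{Ko} for the related periodic Macdonald processes.

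Our formula has two ingredients. The first is the character
\[
E_{\la\mu}=qt\,\frac{1-\psi_\la\bar\psi_\mu}{M},
\]
which is a sum of $|\la|+|\mu|$ monomials. With $\theta(x)=(x,T/x;T)_\infty$, and with $\xi$ running over these monomials, set
\[
\Theta_{\la\mu}(u)=\prod_{\xi\in E_{\la\mu}}\theta(u\xi),\qquad
\Theta_\la=\Theta_{\la\la}(1),\qquad
g_\la=\prod_{\xi\in E_{\la\la}}(T\xi;T)_\infty .
\]

The second ingredient is a deformation of the Macdonald basis. Identify the cell $(i,j)$ with the monomial $q^{j-1}t^{i-1}$. For a partition $\gamma$ and a cell $\chi$ that can be added to it, define the finite products
\[
c_\gamma(\chi)=\Exp(\psi_\gamma/\chi-1),\qquad
\phi_\gamma(x)=\Exp\big((1-qt)\,x\,\bar\psi_\gamma\big).
\]
An \emph{affine tableau} $S$ of shape $\al\vdash r$ is a filling of $\al$ by positive integers that increase along rows and columns and are distinct modulo $r$. For $1\le i\le r$, let $i+r\pi_i$ be the entry congruent to $i$, and let $\chi_i$ be its cell. Let $S_{<k}$ be the partition formed by the entries smaller than $k$. Put
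\[
\wt(S)=\prod_{i=1}^r\left(c_{S_{<i+r\pi_i}}(\chi_i)
\prod_{m=0}^{\pi_i-1}u\,\phi_{S_{<i+rm}}\big(\chi_iT^{\pi_i-m}\big)\right).
\]
Define Laurent polynomials by $\rho_1=1-\sigma$ and
\[
\rho_k(x_1,\dots,x_k)=\frac{1-\sigma}{(-M)^{k-1}}
\sum_{j=0}^{k-2}(-1)^j\binom{k-2}{j}
\left(\frac{x_k}{x_{j+1}}-\frac{x_1}{x_{j+2}}\right)\qquad(k\ge2).
\]
For $\mu\vdash r$, let $\rho_\mu(x_1,\dots,x_r)$ be the product of $\rho_{\mu_1},\rho_{\mu_2},\dots$ in consecutive blocks of variables. Summing over the affine tableaux of shape $\al$, set
\begin{equation}
\label{Fdef}
\begin{split}
C_{\al\mu}&=\sum_S\wt(S)\,\rho_\mu(\chi_1T^{\pi_1},\dots,\chi_rT^{\pi_r}),\\
F_\al[X]&=\frac{\Theta_\al}{g_\al}\sum_{\mu\vdash r}C_{\al\mu}\,
m_\mu\!\left[\frac{(1-u)X}{(1-\sigma)M}\right].
\end{split}
\end{equation}
Only finitely many tableaux contribute to each power of $u$. Finally, let $\dagger$ be the substitution $(q,t,u)\mapsto(q^{-1},t^{-1},b)$, which fixes $T$ and exchanges $u$ and $b$.

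\begin{theorem}
\label{main}
We have
\begin{multline}
\label{maineq}
\left\langle\Exp\left(\frac{(1-u)X\psi+(1-b)Y\bar\psi}{M}\right)\right\rangle\\
=\Exp\left(-\frac{uXY}{M}\right)
\sum_{\al,\beta}\frac{\Theta_{\beta\al}(u)}{\Theta_\al\Theta_\beta}\,
F_\al[X]\,F_\beta^\dagger[Y].
\end{multline}
In particular, for every partition $\mu$ of $r$,
\begin{equation}
\label{onesided}
\big\langle h_\mu[(1-\sigma)\psi]\big\rangle
=\sum_{\al\vdash r}\frac{C_{\al\mu}}{g_\al}\prod_{\chi\in\al}\theta(u/\chi).
\end{equation}
\end{theorem}

Each bidegree of \eqref{maineq} in $X,Y$ involves finitely many pairs $\al,\beta$. The second identity of \eqref{crv} is the bidegree $(1,0)$.

We deduce Theorem~\ref{main} from a statement about one operator. For a symmetric function $f$, let $\Gm(A)f=\Exp(AX)f$ and $\Gp(B)f=f[X+B]$, and put
\[
W=\sum_\la T^{|\la|}\cH_\la\;
\Gm\!\left(\frac{(1-u)\psi_\la}{M}\right)
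\Gp\!\left(\frac{(1-b)\bar\psi_\la}{u}\right).
\]
Every matrix entry of $W$ is a hook sum with an insertion. In the basis $F_\al$, all of them are infinite products.

\begin{theorem}
\label{opthm}
Each $F_\al$ is a power series in $T$ with constant term $\Ht_\al$. Its coefficients are rational in $u$, with poles only at roots of unity. For all partitions $\beta$,
\begin{equation}
\label{opeq}
WF_\beta=Z\,u^{-|\beta|}\sum_\al\frac{\Theta_{\beta\al}(u)}{\Theta_\al}\,F_\al .
\end{equation}
This equation and $F_\emptyset=1$ determine the $F_\al$ among families with $F_\al$ homogeneous of degree $|\al|$. Moreover, for the Hall inner product,
\begin{equation}
\label{orth}
\big(F_\al[MX],F^\dagger_\beta[X]\big)=\delta_{\al\beta}\,\Theta_\al .
\end{equation}
\end{theorem}

At $T=0$, equation \eqref{opeq} is the theorem of Carlsson, Nekrasov and Okounkov~\cite{CNO}, which was the tool used to prove \eqref{crv}. Corollary~\ref{puncture} gives the whole genus one series with one puncture, and Corollary~\ref{rank} extends Theorem~\ref{main} to $n$-tuples of partitions.

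\begin{remark}
For $|\al|\ge2$ we leave $C_{\al\mu}$ as an $|\al|$-fold series. The exponents $\pi_i$ form a reverse plane partition, so these series resemble the vertex functions of the Hilbert scheme of points in the plane~\cite{Ok}. We do not use this resemblance.
\end{remark}

The operator $W$ is the generating current of the affine quiver $W$-algebra of Kimura and Pestun~\cite{KP}. Its relation to $\chi_y$-genera of instanton moduli spaces is explained in~\cite{KO}. Elliptic Nekrasov factors are known to arise from traces of the intertwiners of~\cite{AFS}. They appear this way in the M-string formula~\cite{HIKLV}, which is the case of Corollary~\ref{rank} with no insertion, and in the work of Fukuda, Ohkubo and Shiraishi~\cite{FOS2}, whose method is the closest to ours. See also~\cite{CK}.

Like~\cite{FOS2}, we compute a trace on a tensor power of the ring of symmetric functions in two ways, using the main theorem of~\cite{FOS1}. The new step is Proposition~\ref{key}. It removes an arbitrary insertion by carrying it repeatedly around the trace, in the spirit of~\cite{EV,CRV}. The resulting coefficients do not depend on the number of tensor factors, and letting this number vary turns the trace identities into the operator identity \eqref{opeq}.

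\section{Background on partitions and symmetric functions}

We use plethystic notation as in~\cite{CRV,GHT}, over the field $\K=\mathbb{Q}(q,t)$. If $A=\sum n_\xi\,\xi$ is an integral Laurent polynomial with no constant term, then $\Exp(A)$ means $\prod(1-\xi)^{-n_\xi}$.

\subsection{Partitions}

Let $\Add(\la)$ and $\Rem(\la)$ be the sets of addable and removable cells of $\la$. Then
\[
L_\la(x):=\Exp(-\psi_\la/x)
=\frac{\prod_{\chi\in\Add(\la)}(1-\chi/x)}{\prod_{\chi\in\Rem(\la)}(1-qt\chi/x)},
\]
with no cancellation, and $c_\la(\chi)$ is the value of $(1-\chi/x)/L_\la(x)$ at $x=\chi$. By induction on $|\la|$ we have the identity of rational functions
\begin{equation}
\label{flip}
\Exp(-x\bar\psi_\la)=-xL_\la(x).
\end{equation}

It is shown in~\cite{CO} that
\[
E_{\la\mu}=\sum_{s\in\la}q^{-a_\mu(s)}t^{l_\la(s)+1}
+\sum_{s\in\mu}q^{a_\la(s)+1}t^{-l_\mu(s)}.
\]
Put $N_{\la\mu}(y)=\Exp(-yE_{\la\mu})$ and $N_\la=N_{\la\la}(1)$. These are the values of $\Theta_{\la\mu}(y)$ and $\Theta_\la$ at $T=0$, and $\cH_\la=u^{-|\la|}N_{\la\la}(u)/N_\la$. The definition of $E_{\la\mu}$ and \eqref{flip} give
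\begin{gather}
\label{Ebar}
\bar E_{\la\mu}=\sigma E_{\mu\la},\\
\label{Nrec}
\frac{N_{\la,\mu+\chi}(y)}{N_{\la\mu}(y)}=L_\la(\chi/y),\qquad
\frac{N_{\la+\chi,\mu}(y)}{N_{\la\mu}(y)}=-yqt\chi\,L_\mu(yqt\chi).
\end{gather}

\subsection{Symmetric functions}

Let $\Lambda$ be the ring of symmetric functions and $d$ its degree operator. Operators may take values in the completion of $\Lambda$ by degree, and traces are taken one degree at a time. Colons denote normal ordering, which puts every $\Gm$ to the left of every $\Gp$. We use the standard formulas
\begin{gather}
\label{comm}
\Gp(B)\Gm(A)=\Exp(AB)\,\Gm(A)\Gp(B),\\
\label{trace}
\Tr T^d\,\Gm(A)\Gp(B)=\Exp\left(\frac{T}{1-T}\,(1+AB)\right).
\end{gather}
Define
\[
D(x)=\sum_{k\in\Z}D_kx^k=\Gm(-x)\Gp(M/x),\qquad K(x)=\Gm\big((\sigma-1)x\big).
\]
Then $D_0\Ht_\la=\psi_\la\Ht_\la$ and $[D_k,p_1]=MD_{k+1}$.

\section{The vertex operators}

\subsection{One tensor factor}

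For partitions $\al,\beta$, let
\[
\Gamma_{\al\beta}=\Gm\!\left(\frac{\psi_\al-u\psi_\beta}{M}\right)
\Gp\!\left(u^{-1}\bar\psi_\beta-qt\,\bar\psi_\al\right),\qquad
G_{\al\beta}=\frac{N_{\beta\al}(u)}{N_\beta}\,\Gamma_{\al\beta}.
\]
Up to normalization, $G_{\al\beta}$ is a product of two intertwiners of~\cite{AFS}. Note that $W=\sum T^{|\la|}\cH_\la\Gamma_{\la\la}$. The operator $\Gamma=\Gamma_{\emptyset\emptyset}$ is the vertex operator of~\cite{CNO,CRV}, conjugated by $u^d$.

\begin{theorem}[\cite{CNO}]
\label{cno}
We have $\displaystyle\Gamma\Ht_\beta=u^{-|\beta|}\sum_\al\frac{N_{\beta\al}(u)}{N_\al}\Ht_\al$.
\end{theorem}

The next lemma is the intertwining property of~\cite{AFS}; we prove it in our normalization. Write $\delta(x)=\sum_{k\in\Z}x^k$, and always expand $\phi_\al(x)$ at $x=0$.

\begin{lemma}
\label{local}
We have $\phi_\al(x)\,G_{\al\beta}K(x)=\phi_\beta(x/b)\,K(x)G_{\al\beta}$, and
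\begin{multline*}
D(x)G_{\al\beta}-u\phi_\al(x)\,G_{\al\beta}D(x)\\
=\sum_{\chi\in\Add(\al)}\delta\Big(\frac{x}{\chi}\Big)c_\al(\chi)\,G_{\al+\chi,\beta}
-u\sum_{\gamma+\chi=\beta}\delta\Big(\frac{x}{b\chi}\Big)c_\gamma(\chi)\,K(x)G_{\al\gamma}.
\end{multline*}
\end{lemma}

\begin{proof}
The first relation follows from \eqref{comm}. For the second, let $O(x)={:}D(x)\Gamma_{\al\beta}{:}$. Its matrix entries are Laurent polynomials in $x$. By \eqref{comm} and \eqref{flip}, both $D(x)\Gamma_{\al\beta}$ and $u\phi_\al(x)\Gamma_{\al\beta}D(x)$ equal
\begin{equation}
\label{contr}
\frac{L_\beta(x/u)}{L_\al(x)}\,O(x),
\end{equation}
expanded at $x=\infty$ and at $x=0$ respectively. A simple pole $c/(1-x_0/x)$ contributes $c\,\delta(x/x_0)$ to the difference.

At $x=\chi\in\Add(\al)$ we have $O(\chi)=\Gamma_{\al+\chi,\beta}$, with coefficient $c_\al(\chi)L_\beta(\chi/u)$. By \eqref{Nrec}, these poles give the first sum.

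The remaining poles are at $x=b\chi$ with $\beta=\gamma+\chi$. There $O(b\chi)=K(b\chi)\Gamma_{\al\gamma}$, with coefficient $c'/L_\al(b\chi)$, where $c'$ is the value of $(1-qt\chi/x)L_\beta(x)$ at $x=qt\chi$. By \eqref{Nrec},
\[
\frac{N_\beta}{N_\gamma}
=\lim_{y\to1}\big(-yqt\chi\,L_\beta(yqt\chi)\,L_\gamma(\chi/y)\big)
=\frac{qt\chi\,c'}{c_\gamma(\chi)},
\qquad
\frac{N_{\beta\al}(u)}{L_\al(b\chi)}=-b\chi\,N_{\gamma\al}(u).
\]
Together these give the second sum.
\end{proof}

\begin{lemma}
\label{onetrace}
We have $\displaystyle\Tr T^dG_{\al\beta}=Z\,\frac{g_\beta}{g_\al}\,\frac{\Theta_{\beta\al}(u)}{\Theta_\beta}$.
\end{lemma}

\begin{proof}
Write $\Gamma_{\al\beta}=\Gm(A)\Gp(B)$. Using \eqref{Ebar}, we find
\[
1+AB=\frac{(1-uq)(1-ut)}{uM}-uE_{\beta\al}-u^{-1}\bar E_{\beta\al}
+E_{\al\al}+\bar E_{\beta\beta}.
\]
Apply \eqref{trace}. The first term gives $Z$, by the first identity of \eqref{crv}. The next two complete $N_{\beta\al}(u)$ to $\Theta_{\beta\al}(u)$. The last two give $1/g_\al$ and $N_\beta g_\beta/\Theta_\beta$.
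\end{proof}

\subsection{Several tensor factors}

Fix $n\ge1$ and formal variables $Q_1,\dots,Q_{n-1}$, and put $v_i=Q_1\cdots Q_{i-1}$. On $\Lambda^{\otimes n}$ define
\[
\DD(x)=\sum_{k\in\Z}\DD_kx^k=\sum_{i=1}^nJ_i(x),\qquad
J_i(x)=v_i\,K(x)^{\otimes(i-1)}\otimes D(x)\otimes1^{\otimes(n-i)},
\]
and, with $\nu_0=\al$ and $\nu_n=\emptyset$,
\[
V_\al=\sum_{\nu_1,\dots,\nu_{n-1}}\ \prod_{i=1}^{n-1}(Q_i/u)^{|\nu_i|}\
\bigotimes_{i=1}^n b^{(i-1)d}\,G_{\nu_{i-1}\nu_i}\,b^{-(i-1)d}.
\]
Each monomial in the $Q_i$ occurs in finitely many terms of this sum.

\begin{lemma}
\label{global}
For every $n$,
\begin{equation}
\label{star}
\DD(x)V_\al-u\phi_\al(x)\,V_\al\DD(x)
=\sum_{\chi\in\Add(\al)}\delta(x/\chi)\,c_\al(\chi)\,V_{\al+\chi}.
\end{equation}
\end{lemma}

\begin{proof}
The case $n=1$ is Lemma~\ref{local}. For $n>1$, mark with a prime the operators on the last $n-1$ factors, and put $V''_\beta=b^dV'_\beta b^{-d}$. Then
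\[
\DD(x)=D(x)\otimes1+Q_1K(x)\otimes\DD'(x),\qquad
V_\al=\sum_\beta(Q_1/u)^{|\beta|}G_{\al\beta}\otimes V''_\beta .
\]
By the first relation of Lemma~\ref{local} and induction, the second summand of $\DD(x)$ contributes
\begin{multline*}
Q_1\sum_\gamma(Q_1/u)^{|\gamma|}K(x)G_{\al\gamma}\otimes
\big(\DD'(x)V''_\gamma-u\phi_\gamma(x/b)V''_\gamma\DD'(x)\big)\\
=u\sum_{\gamma,\chi}(Q_1/u)^{|\gamma|+1}\delta\Big(\frac{x}{b\chi}\Big)
c_\gamma(\chi)\,K(x)G_{\al\gamma}\otimes V''_{\gamma+\chi}
\end{multline*}
to the left side of \eqref{star}. The first summand contributes the two sums of Lemma~\ref{local}. The second of those cancels the expression above, and the first is the right side of \eqref{star}.
\end{proof}

The operator $\DD_0$ is the sum of $v_iD_0$ acting in the $i$-th factor, for each $i$, and of terms that move degree to earlier factors. It therefore has an eigenbasis $P_\bl$, indexed by $n$-tuples $\bl=(\la^1,\dots,\la^n)$, with leading terms $\bigotimes\Ht_{\la^i}$ and distinct eigenvalues
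\[
\psi_\bl=v_1\psi_{\la^1}+\dots+v_n\psi_{\la^n}.
\]
These are the generalized Macdonald functions~\cite[\S3.1]{FOS1}.

Let $\mathcal A$ be the free algebra on letters $\ee_k$, $k\in\Z$, where $\ee_k$ has degree $k$ and acts by $\DD_k$. Put $\eta_0=1$, $\eta_1=(1-\sigma)\ee_0$, and for $k\ge1$
\[
\epsilon_k=(-M)^{-k}\ad(\ee_0)^{k-1}\ee_1,\qquad
\eta_{k+1}=(1-\sigma)\,[\ee_{-1},\epsilon_k].
\]
Let $\eta_\mu=\cdots\eta_{\mu_2}\eta_{\mu_1}$. The linear map
\begin{equation}
\label{words}
\ee_{k_r}\cdots\ee_{k_1}\longmapsto x_1^{-k_1}\cdots x_r^{-k_r}
\end{equation}
sends $\eta_\mu$ to $\rho_\mu$.

We need two standard facts about the quantum toroidal algebra of $\mathfrak{gl}_1$, one of whose Drinfeld currents acts by $\DD(x)$. First, the $\eta_k$ act by commuting operators, since up to scalars they are the images of Cartan generators under Miki's automorphism~\cite{Mi}. Second, for $n=1$ we have $\eta_k\Ht_\la=h_k[(1-\sigma)\psi_\la]\Ht_\la$. This is the commutator formula for the operators that add and remove a cell~\cite{FT,SV}.

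\begin{lemma}
\label{eigen}
For every $n$ we have $\eta_\mu P_\bl=h_\mu[(1-\sigma)\psi_\bl]\,P_\bl$.
\end{lemma}

\begin{proof}
Write $\Lambda^{\otimes n}=\Lambda\otimes U$, and let $\ee_k$ act on $U$ by $Q_1\DD'_k$. On the tensor product,
\[
\ee_k=\ee_k\otimes1+1\otimes\ee_k+(\sigma-1)p_1\otimes\ee_{k-1}+\cdots,
\]
where the omitted terms change the degree in $U$ by at most $k-2$. Let $\equiv$ mean equality up to operators that lower the degree in $U$, and put $\epsilon_0=p_1/M$ on $\Lambda$. We claim that
\[
\epsilon_k\equiv1\otimes\epsilon_k+\sum_{j=0}^k\epsilon_{k-j}\otimes\eta_j\qquad(k\ge1).
\]
For $k=1$ this is the previous display. To pass to $k+1$, apply $(-M)^{-1}\ad(\ee_0)$ and use $[\ee_0,\eta_j]=0$. The new term $\epsilon_0\otimes\eta_{k+1}$ comes from the commutator of $(\sigma-1)p_1\otimes\ee_{-1}$ with $1\otimes\epsilon_k$.

Taking the commutator with $\ee_{-1}$ now gives $\eta_k\equiv\sum_j\eta_{k-j}\otimes\eta_j$. Since $\eta_k$ commutes with $\DD_0$, it has $P_\bl$ as an eigenvector. The eigenvalue is read off from the part of $P_\bl$ of top degree in $U$, by induction on $n$.
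\end{proof}

\subsection{Diagonal entries}

The hook function of rank $n$ is
\[
\cH_\bl=u^{-n|\bl|}\prod_{i,j=1}^n
\frac{N_{\la^i\la^j}(uv_i/v_j)}{N_{\la^i\la^j}(v_i/v_j)}.
\]
By \eqref{Ebar}, it can also be written
\begin{equation}
\label{Hn}
\cH_\bl=\prod_i\cH_{\la^i}\prod_{i<j}
\Exp\Big((1+\sigma-u-b^{-1})\,\frac{v_j}{v_i}\,E_{\la^j\la^i}\Big).
\end{equation}

With $y=x/x'$, the product $J_i(x')J_j(x)$ is its normally ordered form times $1$, $\Exp(-My)$ or $\Exp((\sigma-1)My)$, according as $i>j$, $i=j$ or $i<j$. The last two functions vanish at $y=\sigma$, and their denominators are nonzero at $y=\sigma,\sigma^2,\dots$. We may therefore clear these denominators in $\DD(x_k)\cdots\DD(x_1)$, set $x_j=(qt)^{j-1}x$, and divide again. The result is
\[
\DD^{(k)}(x)=\sum_{i_1<\dots<i_k}
{:}J_{i_1}(x)\,J_{i_2}(qtx)\cdots J_{i_k}\big((qt)^{k-1}x\big){:}\,.
\]

\begin{theorem}[{\cite[Theorem 1.2]{FOS1}}]
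\label{fos}
Let $\mathcal V$ be an operator on $\Lambda^{\otimes n}$ such that $\mathcal V\cdot1$ has constant term $1$ and
\begin{equation}
\label{mukade}
(1-x)\,\DD^{(k)}(x)\,\mathcal V=u^k\big(1-(qt)^kx\big)\,\mathcal V\,\DD^{(k)}(x)
\qquad(1\le k\le n).
\end{equation}
Then the coefficient of $P_\bl$ in $\mathcal VP_\bl$ is $c\,u^m\cH_\bl$, where $m=m(\bl)$ is an integer and $c=c(\bl)$ does not depend on $u$.
\end{theorem}

This is the diagonal case of the cited theorem, with its explicit prefactor and the normalization of the eigenvectors collected in $c\,u^m$. To compare notation, their $t$ is our $t^{-1}$, and $p_k=(t^k-1)a_{-k}$ in terms of our $t$, up to a rescaling of the grading in each factor. Their $N_{\la\mu}(y)$ is our $N_{\la\mu}(\sigma y)$. We take their spectral parameters to be $(v_i)$ on the target and $(bv_i)$ on the source, and their $x$ to be $1$. Their product of Nekrasov factors is then $\prod N_{\la^i\la^j}(v_i/bv_j)$, which by \eqref{Ebar} is the numerator of $\cH_\bl$ up to a monomial. The relations \eqref{mukade} are linear and determine $\mathcal V$, so the theorem holds over any extension of the field of parameters.

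\begin{proposition}
\label{diag}
Let $\kappa$ be the constant term of $V_\emptyset\cdot1$. The coefficient of $P_\bl$ in $V_\emptyset P_\bl$ is $\kappa\,\cH_\bl$.
\end{proposition}

\begin{proof}
We first check \eqref{mukade} for $V_\emptyset$; compare~\cite[\S5]{FOS1}. Multiplying \eqref{star} for $\al=\emptyset$ by $1-x$ gives the case $k=1$. Applying this case $k$ times and specializing gives \eqref{mukade} multiplied by $\Pi(x)=\prod_{i=1}^{k-1}(1-(qt)^ix)$.

To cancel $\Pi$, fix a matrix entry and a monomial in the $Q_i$. The powers of $x$ are bounded above on the left and below on the right, so both sides are Laurent polynomials. Hence the entry $f(x)$ of $(1-x)\DD^{(k)}(x)V_\emptyset$ is a rational function whose finite nonzero poles are zeros of $\Pi$. On the other hand, by \eqref{contr}, $f(x)/(1-x)$ is a finite sum of Laurent polynomials times products of the form
\[
\prod_{j=1}^k\frac{L_{\nu_{i_j}}(y_j/u)}{L_{\nu_{i_j-1}}(y_j)},\qquad
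y_j=(qt)^{j-1}b^{1-i_j}x .
\]
Every finite nonzero pole of such a product depends on $u$, except for the simple pole of $1/L_\emptyset(x)$ at $x=1$ when $i_1=1$. So $f$ is regular at the zeros of $\Pi$, and is a Laurent polynomial. We can now cancel $\Pi$ in the field of Laurent series in $x$.

Thus Theorem~\ref{fos} applies to $V_\emptyset/\kappa$, and it remains to find $c$ and $m$. At $u=1$ we have $N_{\emptyset\nu}(u)=0$ for $\nu\ne\emptyset$, so $V_\emptyset$ is a tensor product of operators $\Gp$. Its diagonal entries are then $1$, as is $\cH_\bl$. Hence $c=1$.

When all $Q_i\to0$, the vector $P_\bl$ tends to $\bigotimes\Ht_{\la^i}$. Indeed, in the triangular recursion for $P_\bl$, an entry of $\DD_0$ that moves degree out of the $j$-th factor is a multiple of $v_j$. It is divided by a difference of eigenvalues, which is a unit times $v_i$ for some $i<j$. In the same limit, $V_\emptyset$ becomes a tensor product of conjugates of $\Gamma$ by powers of $b^d$. Theorem~\ref{cno} and \eqref{Hn} then give $m=0$.
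\end{proof}

\section{Special cases}

We illustrate the two theorems before turning to their proof.

For $\al=(1)$, an affine tableau is a single positive integer. The $q$-binomial theorem gives
\[
\sum_S\wt(S)=\sum_{i\ge0}u^i\frac{(qtT;T)_i}{(T;T)_i}
=\frac{(bT;T)_\infty}{(u;T)_\infty}.
\]
Multiplying by $\theta(u)/(qT,tT;T)_\infty$, we see that \eqref{onesided} for $r=1$ is the second identity of \eqref{crv}.

For $|\al|=2$, an affine tableau is an increasing pair of positive integers of opposite parity. With $\mu=(1,1)$ we obtain
\begin{multline*}
\langle\psi^2\rangle=\frac{1-t}{1-t/q}\,
\frac{\theta(u)\,\theta(u/q)}{(qT,tT,q^2T,tT/q;T)_\infty}\\
\times\sum_{0\le i\le j}u^{i+j}\,
\frac{(qtT;T)_i\,(q^2tT;T)_j}{(T;T)_i\,(qT;T)_j}\,(R_{j-i}+R_{j-i-1})
\ +\ (q\leftrightarrow t),
\end{multline*}
where $R_{-1}=0$ and $R_m=(q^2T,qtT,T/t;T)_m/(T,qT/t,q^2tT;T)_m$ for $m\ge0$.

Next let $\nabla\Ht_\la=\prod_{\chi\in\la}(-\chi)\,\Ht_\la$. The identity of Garsia, Haiman and Tesler~\cite{GHT} reads
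\[
\nabla\big(\Exp(-X/M)\,\Ht_\la[1+X]\big)=\Exp(X\psi_\la/M).
\]
Combined with \eqref{maineq} at $Y=0$, it gives the genus one series with one puncture, for all types of the puncture at once.

\begin{corollary}
\label{puncture}
We have
\[
\sum_\la T^{|\la|}\cH_\la\,\Ht_\la[1+X]
=Z\,\Exp\Big(\frac XM\Big)\,\nabla^{-1}
\sum_\al\frac{\prod_{\chi\in\al}\theta(u/\chi)}{\Theta_\al}\,
F_\al\!\left[\frac{X}{1-u}\right].
\]
\end{corollary}

Finally, the basis $F_\al$ drops out of traces. Computing $\Tr p^dW$ from \eqref{trace} and from \eqref{opeq} gives
\[
\left\langle\Exp\left(\frac{p}{1-p}\Big(1+\frac{(1-u)(1-b)}{uM}\,\psi\bar\psi\Big)\right)\right\rangle
=\sum_\al(p/u)^{|\al|}\,\frac{\Theta_{\al\al}(u)}{\Theta_\al}.
\]
This recovers the symmetry in $p$ and $T$ of the normalized elliptic hook sum, which also follows from the elliptic formula of~\cite{RW,Wa}.

\section{Proof of Theorems~\ref{main} and~\ref{opthm}}

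The first step removes the insertion from a trace. We work in $\K((u))[[T]]$, one monomial in the $Q_i$ at a time.

\begin{proposition}
\label{key}
The series $C_{\al\mu}$ lies in $\K[[u,T]]$. For every $n\ge1$ and $\mu\vdash r$,
\[
\Tr T^d\eta_\mu V_\emptyset=\sum_{\al\vdash r}C_{\al\mu}\,\Tr T^dV_\al .
\]
\end{proposition}

\begin{proof}
Extend $\gamma\mapsto V_\gamma$ linearly, and put $\tau(A,\gamma)=\Tr T^dAV_\gamma$ for $A\in\mathcal A$. Introduce free noncommuting symbols $\cc_k$ ($k\in\Z$) and $\varphi_j$ ($j\ge1$), of degrees $k$ and $j$, and let $\varphi_0=1$. They act on partitions by
\[
\cc_k\gamma=\sum_{\chi\in\Add(\gamma)}\chi^{-k}c_\gamma(\chi)\,(\gamma+\chi),\qquad
\sum_{j\ge0}x^j\varphi_j\gamma=\phi_\gamma(x)\,\gamma .
\]
Let $\Delta$ be the algebra homomorphism on $\mathcal A$, with values in formal sums of monomials, given by
\[
\Delta(\ee_k)=\cc_k\otimes1+\sum_{j\ge0}\varphi_j\otimes\ee_{k-j}.
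\]
It preserves total degree. If $\Delta(A)=\sum B\otimes A'$ with each $A'$ a word, then \eqref{star} says that $AV_\gamma=\sum u^{\ell(A')}V_{B\gamma}A'$, where $\ell$ is the length. By cyclicity of the trace,
\begin{equation}
\label{round}
\tau(A,\gamma)=\sum u^{\ell(A')}\,T^{-\deg A'}\,\tau(A',B\gamma),
\end{equation}
and this sum converges $T$-adically. We call one application of \eqref{round} a \emph{round}, and number the rounds $0,1,2,\dots$.

\emph{The terms that terminate.} Start from $\gamma=\emptyset$ and $A=\ee_{k_r}\cdots\ee_{k_1}$. In each round the remaining letters act from right to left; say that the $i$-th letter acts in round $m$ at time $i+rm$. It either adds a cell and disappears, or survives with its index lowered by some $j\ge0$. Write in each cell the time at which it was added. Once all letters have disappeared, this is an affine tableau $S$, and every affine tableau of size $r$ arises in this way.

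Fix $S$ and $i$, and let $j_m$ be the drop of the $i$-th letter in round $m<\pi_i$. Besides the coefficient of $x^{j_m}$ in $\phi_{S_{<i+rm}}(x)$, for each such $m$, this letter contributes
\[
u^{\pi_i}\,c_{S_{<i+r\pi_i}}(\chi_i)\,(\chi_iT^{\pi_i})^{-k_i}
\prod_{m=0}^{\pi_i-1}\big(\chi_iT^{\pi_i-m}\big)^{j_m}.
\]
Summing over all drops and multiplying over $i$ gives $\wt(S)\prod_i(\chi_iT^{\pi_i})^{-k_i}$. By \eqref{words}, after $m$ rounds we therefore have
\begin{equation}
\label{partial}
\tau(\eta_\mu,\emptyset)=\sum_{\al\vdash r}C^{(m)}_{\al\mu}\,\Tr T^dV_\al+\mathcal R_m .
\end{equation}
Here $C^{(m)}_{\al\mu}$ is the sum in \eqref{Fdef} restricted to tableaux with entries at most $rm$, and $\mathcal R_m$ collects the terms in which a nonempty word survives.

\emph{No negative powers of $T$.} The first $m$ rounds are described by the iterate $\Delta^m$, in which $\Delta$ is applied each time to the last tensor factor. It is an algebra homomorphism of the form
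\[
\Delta^m(\ee_k)=\cc'_k\otimes1+1\otimes\ee_k+\sum_{j\ge1}\varphi'_j\otimes\ee_{k-j}.
\]
We claim that every monomial of $\Delta^m(\eta_\mu)$ has last factor of degree at most $0$. By multiplicativity it suffices to treat a single $\eta_k$. A word of $\eta_k$ has at most one letter of positive degree, namely $\ee_1$. So the claim holds for every term in which some letter takes the third summand above. Since $\eta_k$ is a Lie polynomial, the other terms add up to $\eta_k(\cc')\otimes1+1\otimes\eta_k$, and here the last factors have degree $0$. This proves the claim.

The claim holds for every $m$. Hence, once like monomials are collected, each round contributes a nonnegative power of $T$. In particular $C^{(m)}_{\al\mu}\in\K[u][[T]]$. A tableau with an entry larger than $rm$ has weight divisible by $u^m$, so $C^{(m)}_{\al\mu}$ converges $u$-adically to $C_{\al\mu}\in\K[[u,T]]$.

\emph{The remainder.} The coefficient of $\tau(A',\gamma)$ in $\mathcal R_m$ lies in $u^mT^{-\deg A'}\K[u][[T]]$. The word $A'$ has at most $r$ letters, each of degree at most $1$, and $|\gamma|\le r$. Modulo a fixed power of $T$, the pairs $(A',\gamma)$ that contribute thus lie in a finite set independent of $m$, and their traces are Laurent polynomials in $u$. So each coefficient of $T$ in $\mathcal R_m$ tends to $0$ in $\K((u))$. Now let $m\to\infty$ in \eqref{partial}.
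\end{proof}

The second step relates the hook sum of rank $n$ to $W$; compare~\cite{KO}. Put $\bar\psi_\bl=\sum_i\bar\psi_{\la^i}/v_i$.

\begin{lemma}
\label{chain}
The constant $\kappa$ of Proposition~\ref{diag} is
\[
\kappa=\Exp\Bigg(\frac{(1-u)(1-b)}{uM}\sum_{i<j}\frac{v_j}{v_i}\Bigg),
\]
and
\[
WQ_1^dW\cdots Q_{n-1}^dW=\kappa\sum_\bl T^{|\bl|}\cH_\bl\;
\Gm\!\left(\frac{(1-u)\psi_\bl}{M}\right)
\Gp\!\left(\frac{(1-b)\bar\psi_\bl}{u}\right)v_n^d .
\]
\end{lemma}

\begin{proof}
The left side is the ordered product of the operators $v_i^dWv_i^{-d}$, times $v_n^d$. Normal ordering produces, for each $i<j$, the factor
\[
\Exp\left(\frac{(1-u)(1-b)}{u}\,\frac{v_j}{v_i}\,
\frac{\psi_{\la^j}\bar\psi_{\la^i}}{M}\right).
\]
Substitute $\psi_{\la^j}\bar\psi_{\la^i}/M=1/M-\sigma E_{\la^j\la^i}$ and compare with \eqref{Hn}. This gives the second formula, with the displayed value in place of $\kappa$. Setting $T=0$ shows that this value is the constant term of $\Gamma Q_1^d\Gamma\cdots Q_{n-1}^d\Gamma\cdot1$. By Theorem~\ref{cno}, that constant term is
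\[
\sum_{\nu_1,\dots,\nu_{n-1}}\ \prod_{i=1}^{n-1}\frac{(Q_i/u)^{|\nu_i|}}{N_{\nu_i}}
\prod_{i=1}^nN_{\nu_i\nu_{i-1}}(u)\qquad(\nu_0=\nu_n=\emptyset),
\]
which is also the constant term of $V_\emptyset\cdot1$.
\end{proof}

Define an elliptic version of $\Gamma$, and a sequence of vectors, by
\[
\Ge\Ht_\beta=u^{-|\beta|}\sum_\al\frac{\Theta_{\beta\al}(u)}{\Theta_\al}\Ht_\al,
\qquad
w_n=\Ge Q_1^d\,\Ge\cdots Q_{n-1}^d\,\Ge\cdot1 .
\]
Let $R\subset\K((u))$ be the ring obtained from $\K[u]$ by inverting $u$ and all $1-u^k$, $k\ge1$.

\begin{lemma}
\label{span}
For $n\ge r$, the coefficients of the monomials in $Q_1,\dots,Q_{n-1}$ in the degree $r$ part of $w_n$ span the symmetric functions of degree $r$ over $R[[T]]$.
\end{lemma}

\begin{proof}
By Nakayama's lemma we may set $T=0$. Then $\Ge=\Gamma=W$ by Theorem~\ref{cno}, so Lemma~\ref{chain} gives
\[
\kappa^{-1}w_n=\Exp\big((1-u)(v_1+\dots+v_n)X/M\big).
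\]
The coefficients of its degree $r$ part include $h_\mu[(1-u)X/M]$ for every $\mu\vdash r$. These form a basis over $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{opthm}]
Let $\Psi$ be the degree preserving operator with $\Psi\Ht_\al=F_\al$. Multiply the identity of Proposition~\ref{key} by $m_\mu\big[\frac{(1-u)X}{(1-\sigma)M}\big]$ and sum over all $\mu$.

On the left, compute the traces in the basis $P_\bl$. By Lemma~\ref{eigen}, Proposition~\ref{diag} and Lemma~\ref{chain}, the result is
\[
\kappa\sum_\bl T^{|\bl|}\cH_\bl\,\Exp\big((1-u)X\psi_\bl/M\big)
=WQ_1^dW\cdots Q_{n-1}^dW\cdot1 .
\]
On the right we get $\sum_\al(g_\al/\Theta_\al)(\Tr T^dV_\al)F_\al$. Apply Lemma~\ref{onetrace} in each tensor factor. The factors $g_{\nu_i}$ telescope, and the sum becomes $Z^n\Psi w_n$. Hence
\begin{equation}
\label{chains}
WQ_1^dW\cdots Q_{n-1}^dW\cdot1=Z^n\,\Psi w_n\qquad\text{for all }n\ge1 .
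\end{equation}
Comparing the cases $n$ and $n+1$, with a new variable $Q_0$, gives
\[
(W\Psi-Z\,\Psi\,\Ge)\,Q_0^d\,w_n=0 .
\]
By Lemma~\ref{span}, $W\Psi=Z\Psi\Ge$, which is \eqref{opeq}.

Conversely, \eqref{opeq} and $F_\emptyset=1$ imply \eqref{chains}, and \eqref{chains} determines $\Psi$ by Lemma~\ref{span}. This proves uniqueness. The same lemma shows that $\Psi$ has entries in $R[[T]]$ and is the identity at $T=0$. There is no pole at $u=0$, by Proposition~\ref{key}.

It remains to prove \eqref{orth}. The monomials of $E_{\la\la}$ have product $(qt)^{|\la|}$, and $\theta(1/x)=-\theta(x)/x$. With \eqref{Ebar}, this gives
\[
\Theta_{\beta\al}(u)^\dagger=\Theta_{\al\beta}(u),\qquad
\Theta_\al^\dagger=\sigma^{|\al|}\Theta_\al,\qquad
\cH_\la^\dagger=\cH_\la,\qquad Z^\dagger=Z .
\]
For the pairing $\{f,g\}=(f[MX/b],g)$, the adjoints of $\Gm(A)$ and $\Gp(B)$ are $\Gp(AM/b)$ and $\Gm(Bb/M)$. Therefore
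\begin{equation}
\label{adj}
\{Wf,g\}=\{f,W^\dagger g\}.
\end{equation}
Define a second pairing by $\{F_\al,F^\dagger_\beta\}'=\delta_{\al\beta}\,b^{-|\al|}\Theta_\al$. It also satisfies \eqref{adj}. Indeed, by \eqref{opeq} and its image under $\dagger$, both sides take the value $Zu^{-|\al|}b^{-|\beta|}\Theta_{\al\beta}(u)$ at $f=F_\al$, $g=F_\beta^\dagger$.

The left kernel of the difference of the two pairings is graded and contains $1$. By \eqref{adj}, it is preserved by the homogeneous components of $W$. By \eqref{chains} and Lemma~\ref{span}, it is the whole space. So the two pairings agree, which is \eqref{orth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{orth},
\begin{equation}
\label{cauchy}
\Exp\left(\frac{uXY}{M}\right)
=\sum_\beta u^{|\beta|}\,\frac{F_\beta[X]\,F^\dagger_\beta[Y]}{\Theta_\beta}.
\end{equation}
Apply $W/Z$ in the variables $X$. By the definition of $W$, the left side is multiplied by the average in \eqref{maineq}. The right side is computed by \eqref{opeq}, and \eqref{maineq} follows. For \eqref{onesided}, set $Y=0$, take the coefficient of $m_\mu\big[\frac{(1-u)X}{(1-\sigma)M}\big]$, and use $E_{\emptyset\al}=\sum_{\chi\in\al}\chi^{-1}$.
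\end{proof}

Applying the operator of Lemma~\ref{chain} to \eqref{cauchy}, in place of $W$, gives the formula in every rank.

\begin{corollary}
\label{rank}
For every $n\ge1$,
\begin{multline*}
\kappa\,\Exp\left(\frac{uv_nXY}{M}\right)\sum_\bl T^{|\bl|}\cH_\bl\,
\Exp\left(\frac{(1-u)X\psi_\bl+(1-b)v_nY\bar\psi_\bl}{M}\right)\\
=Z^n\sum_{\nu_0,\dots,\nu_n}F_{\nu_0}[X]\,F^\dagger_{\nu_n}[Y]\
\frac{\prod_{i=1}^n\Theta_{\nu_i\nu_{i-1}}(u)}{\prod_{i=0}^n\Theta_{\nu_i}}\
\prod_{i=1}^{n-1}(Q_i/u)^{|\nu_i|}.
\end{multline*}
\end{corollary}

\end{document}
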